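\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Texp}{\mathcal{T}\!\exp}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Quantum spin systems in high dimensions]
{One-phase region of quantum spin systems in high dimensions, via link expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quantum spin system on $\Z^\nu$ has no phase transition for
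large $\nu$ wherever its mean-field free energy has a unique non-degenerate
minimiser. The two-body interaction and the positive temperature are arbitrary.
We obtain analyticity, uniqueness of the periodic KMS state and exponential
decay of correlations, also for Kac potentials. The condition is necessary for
a zero-free region that is uniform in $\nu$. The proof combines an expansion in
the links at one site with a maximum principle.
\end{abstract}

\maketitle

\section{Introduction and main result}

Our aim is to find the parameters at which a quantum spin system on $\Z^\nu$,
with $\nu$ large, is free of phase transitions. Mean-field theory proposes an
answer: those at which its free energy has a unique non-degenerate minimiser.
We prove that this prediction holds on the infinite lattice, at fixed large
$\nu$. We also prove that no larger region is possible if the estimates are to
be uniform in $\nu$. The temperature may be low, mean-field theory may have
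metastable states, and the model need not have a representation with positive
weights.

The expansion in links is suggested by the work of Bj\"ornberg and Ueltschi \cite{BU} on the
critical temperature of Heisenberg models on trees. They expand in the links
attached to one vertex, compute the dominant terms, and control the others by
domination. We expand in links for general interactions, for which
there is no loop model, and on graphs with cycles.

\subsection{Quantum spin systems}

Each site of $\Z^\nu$ carries the space $\C^q$, and the hamiltonian is
\begin{equation}\label{ham}
H=\sum_x v_x+\sum_{\{x,y\}}J_{xy}\,h_{xy}.
\end{equation}
The couplings $J_{xy}\ge0$ are symmetric, translation invariant and of finite
range, with $J_{xx}=0$ and $\sum_yJ_{xy}=1$. The operator $h_{xy}$ is a copy of
a hermitian matrix $h$ on $\C^q\otimes\C^q$. The operator $v_x$ is a copy of a
hermitian matrix $v$ on even sites, and of $v'$ on odd sites. We consider two
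settings.
\begin{itemize}
\item[(N)] $J_{xy}=\frac1{2\nu}$ for nearest neighbours. The matrices $v,v',h$
are arbitrary, and the first factor of $h$ acts at the even site.
\item[(K)] $J$ is arbitrary, for instance a Kac potential in a fixed
dimension. Here $v=v'$, and $h$ is invariant under exchange of its factors.
\end{itemize}
Finite systems live on tori $V$ whose side is even and exceeds twice the range
of $J$. The pressure is $\Pi=\lim|V|^{-1}\log\tr e^{-\beta H}$. An interaction
or a state is \emph{periodic} if it is invariant under a subgroup of
translations of finite index.

\subsection{Mean-field theory}

For density matrices $\sigma,\sigma'$ on $\C^q$ let
\[
\cF(\sigma,\sigma')=\beta\big[\tr v\sigma+\tr v'\sigma'
+\tr h(\sigma\otimes\sigma')\big]+\tr\sigma\log\sigma+\tr\sigma'\log\sigma'.
\]
Minimisers of $\cF$ are invertible, since the entropy has infinite slope at the
boundary. We call the parameters $(\beta,v,v',h)$ \emph{regular} if $\cF$ has
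exactly one minimiser $(\rho,\rho')$ and its Hessian there is positive
definite. This is an open condition.

By Pinsker's inequality, all parameters with $\beta\|h\|<1$ are regular. The
regular set is much larger than this, as the following examples illustrate.
\begin{itemize}
\item Take the spin-$\frac12$ antiferromagnet $h=4\vec S\cdot\vec S$ in a field
$v=v'=-2bS^{(3)}$, $b\ge0$. In terms of Bloch vectors, and up to a constant,
$\cF=\frac\beta2|r+r'-be_3|^2+w(r)+w(r')$, where $w$ is the Curie--Weiss free
energy. The regular set is $\{\beta<1\}\cup\{b>2m_*(\beta)\}$, with $m_*$ the
largest solution of $m=\tanh\beta m$. This is the whole paramagnetic phase.
\item In setting (K), suppose that $\tr h(A\otimes A)\le0$ for traceless
hermitian $A$. Then
$\cF(\sigma,\sigma')\ge\frac12\cF(\sigma,\sigma)+\frac12\cF(\sigma',\sigma')$,
and regularity reduces to the same property of the usual one-site functional.
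It persists up to first-order transitions, where $\cF$ is far from convex.
\end{itemize}

That free energies or ground state energies approach their mean-field values is
known in many situations \cite{LP,Lieb,BH}. Such convergence does not exclude
transitions at any fixed dimension or range. For classical spins there are
finer results: on Potts and Heisenberg models in high dimension \cite{KS}, on
first-order transitions in reflection positive models \cite{BC}, on Kac models
\cite{Pre}, and on zeros of the Ising partition function \cite{PRS}.

For general quantum interactions, the criteria for analyticity or uniqueness
that we know of are perturbative. One group requires $\beta\|h\|$ to be below a
small constant \cite{BR,FU,MH,DPV}, for instance $e^{-4}$ in \cite{MH}; see
\cite{ZK,PZC} for recent work at high temperature. Another treats small
perturbations of classical systems at low temperature \cite{BKU,DFF}. Beyond
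these regimes, the Lee--Yang theorem covers a class of ferromagnets in a field
\cite{Asa,SF}. We are not aware of an earlier result that covers the regular
set.

\subsection{Main result}

Let $d(X,Y)$ be the distance in the graph formed by the pairs with $J_{xy}>0$.
For operators $W_X$ acting on non-empty sets of sites $X$, not necessarily
hermitian, and for a constant $L\ge1$, put
\[
\|W\|=\max_x\sum_{X\ni x}L^{|X|}\|W_X\|.
\]

\begin{theorem}\label{thm}
Let $(\beta,v,v',h)$ be regular. There are constants $\varepsilon,r,c,L>0$,
independent of $\nu$ and $J$ and uniform on compact sets of regular parameters,
such that in both settings the following holds if $\max J_{xy}\le\varepsilon$.
\begin{itemize}
\item[(a)] On every torus, $\tr\exp(-\beta H+\sum_XW_X)\ne0$ whenever
$\|W\|\le r$.
\item[(b)] The pressure is analytic under periodic finite-range perturbations
of $\beta H$. There is exactly one periodic KMS state $\omega$, and it is the
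limit of the Gibbs states on tori.
\item[(c)] For observables $A,A'$ supported in $X,Y$,
\[
|\omega(AA')-\omega(A)\omega(A')|\le2L^{|X|+|Y|}\|A\|\,\|A'\|\,e^{-c\,d(X,Y)}.
\]
\end{itemize}
As $\max J_{xy}\to0$, the pressure tends to $-\frac12\min\cF$ and the one-site
marginals of $\omega$ tend to $\rho$ and $\rho'$.
\end{theorem}

Thus the phase transitions of \eqref{ham} lie in a neighbourhood of the
non-regular set, which shrinks to that set as $\nu\to\infty$. There is a
converse.

\begin{theorem}\label{conv}
Consider setting \emph{(N)} and fix $\beta>0$ and $h$. Then Lebesgue-almost
every $(v,v')$ is regular. Moreover, let $(v,v')$ and $r>0$ be given. Suppose
that for infinitely many $\nu$, and arbitrarily large tori in each of these
dimensions, $\tr e^{-\beta H}$ has no zeros when $v$ and $v'$ are changed by
complex matrices of norm less than $r$. Then $(v,v')$ is regular.
\end{theorem}

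We do not prove that a transition occurs at finite $\nu$ near each non-regular
point. Nor do we exclude non-periodic KMS states, or treat zero temperature.

\section{Proof of the main result}

We work with a more general finite system, in coordinates adapted to the
mean-field solution. Let $V$ be a finite set, with an invertible density matrix
$\rho_x$ at each site. Put $n=q^2-1$. Choose hermitian matrices
$T_x=(T_{x,1},\dots,T_{x,n})$ with $\tr\rho_xT_{x,a}=0$, orthonormal for the
Bogoliubov inner product
\begin{equation}\label{bog}
(A,A')\mapsto\int_0^1\tr A^*\rho_x^sA'\rho_x^{1-s}\,ds.
\end{equation}
A density matrix $\sigma$ is determined by $m=(\tr\sigma T_{x,a})_a$. We write
$\sigma=\sigma_m$, and we let $\cM_x\subset\R^n$ be the compact convex set of
possible $m$. With $\Ent$ the relative entropy, define
\[
I_x(m)=\Ent(\sigma_m|\rho_x),\qquad
p_x(f)=\log\tr e^{\log\rho_x+f\cdot T_x}=\max_{m\in\cM_x}\big(f\cdot m-I_x(m)\big).
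\]
Both functions are non-negative and vanish at $0$. By the choice of $T_x$, both
have Hessian $1$ there.

Let $K_{xy}=K_{yx}^{\mathsf T}$ be real $n\times n$ matrices with $K_{xx}=0$.
For families indexed by sites, write $(Km)_x=\sum_yK_{xy}m_y$,
$(f,m)=\sum_xf_x\cdot m_x$ and $|m|^2=\sum_x|m_x|^2$. The dot product is
bilinear. For $\La\subseteq V$ define
\begin{align*}
G_\La&=\sum_{x\in\La}\log\rho_x+\sum_{\{x,y\}\subseteq\La}T_x\cdot K_{xy}T_y
+\sum_{X\subseteq\La}W_X,\\
\Phi_\La(m)&=\sum_{x\in\La}I_x(m_x)-\tfrac12(m,Km),
\qquad m\in\cM_\La=\prod_{x\in\La}\cM_x .
\end{align*}
We assume that, for some $c_0\in(0,1)$ and all $x$ and $m$,
\begin{equation}\label{hyp}
\rho_x\ge c_0,\qquad \sum_y\|K_{xy}\|\le1-c_0,\qquad \Phi_V(m)\ge c_0|m|^2 .
\end{equation}
These conditions pass to subsets of $V$. From now on, unless we say otherwise,
constants and $O(\cdot)$ terms depend only on $q$ and $c_0$.

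\begin{proposition}\label{main}
There are constants $L,\eta_0,C$ with the following property. Assume
\eqref{hyp}, and that $\max\|K_{xy}\|\le\eta^4$ and $\|W\|\le\eta^2$ for some
$0<\eta\le\eta_0$. Then $Z=\tr e^{G_V}$ is non-zero,
$\big|\log|Z|\big|\le C\eta^2|V|$, and
\[
|\tr T_{x,a}e^{G_V}|\le\eta|Z|,\qquad
|\tr Ae^{G_V}|\le L^{|X|}\|A\|\,|Z|\quad\text{for $A$ supported in $X$.}
\]
\end{proposition}

We first deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\rho_x$ be $\rho$ on even sites and $\rho'$ on odd sites. In setting (K),
symmetry and uniqueness give $\rho=\rho'$. Expand $-\beta h$ in the product of
the bases $(1,T)$ and $(1,T')$ attached to $\rho$ and $\rho'$, and let $B$ be
the matrix of coefficients of $T_a\otimes T'_b$. By the Euler--Lagrange
equations, the one-body terms combine with $-\beta v$ and $-\beta v'$ into
$\log\rho$ and $\log\rho'$, up to constants. Hence, with $W=0$, and with
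$K_{xy}=J_{xy}B$ for even $x$ (for all $x$ in setting (K)),
\[
-\beta H=G_V-\tfrac{|V|}2\min\cF,\qquad
\cF(\sigma_m,\sigma_{m'})-\min\cF=I(m)+I'(m')-m\cdot Bm'.
\]
Positivity of the Hessian means that $\|B\|<1$. Together with uniqueness and
compactness, it shows that the last expression is at least
$c_0(|m|^2+|m'|^2)$ for some $c_0>0$. Multiply this inequality for the pair
$\{x,y\}$ by $J_{xy}$ and sum over pairs. This gives $\Phi_V(m)\ge c_0|m|^2$.
So \eqref{hyp} holds after decreasing $c_0$, and $c_0$ can be chosen locally
uniformly in the parameters. Proposition \ref{main} with $\eta=\eta_0$ gives
(a), with $\varepsilon=\eta_0^4$ and $r=\eta_0^2$.

For (b), let $W$ be a periodic finite-range interaction. By (a), the functions
$|V|^{-1}\log\tr e^{-\beta H+sW}$ are holomorphic in a fixed disc around $s=0$.
Their real parts are bounded above, and they converge for real $s$. By Vitali's
theorem the pressure is analytic at $s=0$. The same argument applies to several
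parameters.

For finite-range interactions, an invariant KMS state satisfies the Gibbs
variational principle, and is thus tangent to the pressure
\cite[Thm.\ 6.2.42]{BR}. Grouping sites into cells, this applies to states
invariant under $k\Z^\nu$, for any even $k$. Let $W$ be the sum of the
$k\Z^\nu$-translates of a local observable $A$. Then the derivative at $s=0$
determines the expectation of $A$, so there is at most one such state. Every
limit point of the Gibbs states on tori is a KMS state invariant under
$2\Z^\nu$. This proves (b). The last assertion of the theorem follows from
Proposition \ref{main} with $\eta^4=\max J_{xy}$.

For (c) we use a standard argument \cite{PL,HMS}. Replace $K$ by $zK$. For
$z\in[0,1]$ the functional becomes $(1-z)\sum_xI_x+z\Phi_V$. Since \eqref{hyp}
implies $I_x(m)\ge c_0|m|^2$, the conditions \eqref{hyp} still hold. Small
complex changes of $z$ can be absorbed in $W$. So on every torus the truncated
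correlation of $A$ and $A'$ is holomorphic in a fixed convex neighbourhood of
$[0,1]$, and is bounded there by $2L^{|X|+|Y|}\|A\|\|A'\|$.

If each pair is given its own multiplier $z_{xy}$, this correlation vanishes
unless the pairs with $z_{xy}\ne0$ connect $X$ to $Y$. It therefore has a zero
of order at least $d(X,Y)$ at $z=0$. Map the neighbourhood conformally onto the
unit disc, fixing $0$, and apply the Schwarz lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The function $\Pi_\infty(v,v')=-\frac12\min\cF$ is convex. Suppose that it has
a second-order Taylor expansion at $(v,v')$, and let $(\rho,\rho')$ be a
minimiser. The linear term must be $-\frac\beta2(\tr f\rho+\tr f'\rho')$. Hence
for small hermitian $f,f'$, all $\sigma,\sigma'$, and some $C'<\infty$,
\begin{align*}
-\tfrac12\cF(\sigma,\sigma')-\tfrac\beta2(\tr f\sigma+\tr f'\sigma')
&\le\Pi_\infty(v+f,v'+f')\\
&\le-\tfrac12\min\cF-\tfrac\beta2(\tr f\rho+\tr f'\rho')+C'\tr(f^2+f'^2).
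\end{align*}
Let $(f,f')$ be a small multiple of $(\rho-\sigma,\rho'-\sigma')$. We find that
$\cF-\min\cF$ grows at least quadratically away from $(\rho,\rho')$, so $(v,v')$
is regular. By Alexandrov's theorem on convex functions, this applies to almost
every $(v,v')$.

The pressures are uniformly Lipschitz in $(v,v')$. By Theorem \ref{thm} they
converge to $\Pi_\infty$ on a dense set as $\nu\to\infty$, and hence everywhere.
Under the assumption of the theorem, the functions
$|V|^{-1}\log\tr e^{-\beta H}$ are holomorphic in a fixed complex ball around
$(v,v')$. Their real parts are uniformly bounded above, and their values at the
centre are bounded, so they form a normal family. Thus $\Pi_\infty$ is analytic
near $(v,v')$, and the first part of the proof applies.
\end{proof}

Let us outline the proof of Proposition \ref{main}, and compare it with
\cite{BU}. There, the partition function is compared with that of the graph
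without its root, by summing over the links at the root. At large degree the
dominant terms form a product, and the remainder is bounded by stochastic
domination and a recursion. We also remove one site and sum over its links.
However, the rest of the graph no longer splits into independent pieces, and
the weights are complex.

We therefore record the effect of links through complex, time-dependent
sources $\psi$. In place of a dominating measure we use a dominating function
$e^{Q(\psi)}$, built from the mean-field pressure. Because $Q$ is nearly
smooth, Cauchy's estimates show that the links at a site act almost like a
classical field. In place of the recursion we use a maximum principle for
$|Z(\psi)|e^{-Q(\psi)}$. Weighted suprema of this kind are familiar from the
Kirkwood--Salsburg equations, and the use of a touching point from viscosity
solutions. Our smoothing of the pressure is the regularisation of Lasry and
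Lions \cite{LL}. It is this step that lets us treat non-convex $\Phi$.

\subsection{Preliminary calculations}

A \emph{source} on $\La$ is a family $\psi=(\psi_x)_{x\in\La}$ of functions in
$L^1([0,1];\C^n)$. We write $\|\psi\|_1=\sum_x\int|\psi_x|$ and
$\|\psi\|_2^2=\int|\psi|^2$. With $\Texp$ the time-ordered exponential, let
\[
Z_\La(\psi)=\tr\Texp\int_0^1\Big(G_\La+\sum_{x\in\La}\psi_x(t)\cdot T_x\Big)dt,
\qquad Z_\varnothing=1 .
\]
This is an entire function of $\psi$. Gradients are defined by
$DF(s)[w]=\int w\cdot\nabla F(s)\,dt$.

We begin with a single site, and omit its index. For $u\in L^1([0,1];\C^n)$ put
\[
U(t,t')=\Texp\int_{t'}^t(\log\rho+u\cdot T),\qquad z(u)=\tr U(1,0),\qquad
N(u)=\exp\int_0^1p(\re u).
\]
Note that $z(0)=1$, $Dz(0)=0$ and $N(u)\le e^{C\|u\|_1}$.

\begin{lemma}\label{site}
\begin{itemize}
\item[(i)] $\|U(t,t')\|\le\exp\int_{t'}^tp(\re u)$ and $|z(u)|\le N(u)$.
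\item[(ii)] $|Dz(u)[w]|\le CN(u)\|u\|_1\|w\|_1$.
\item[(iii)] $D^2z(0)[u,w]=\int w\cdot\Gamma u$, where
$\|\Gamma u\|_\infty\le C\|u\|_1$. For the hermitian product of $L^2$ we have
$\re\langle\Gamma u,u\rangle=\|\Gamma u\|_2^2$. In particular $\Gamma$ is a
contraction on $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The hermitian part of $\log\rho+u\cdot T$ is at most $p(\re u)$, which gives the
first bound. For the second we may assume that $u$ is continuous. Then $U(1,0)$
is the limit of products of $k$ factors
$e^{(\log\rho+\re u(j/k)\cdot T)/k}\,e^{i\im u(j/k)\cdot T/k}$. The $j$th factor
has Schatten $k$-norm $e^{p(\re u(j/k))/k}$, so H\"older's inequality gives (i).

By (i), $|D^2z(u)[w,w']|\le CN(u)\|w\|_1\|w'\|_1$. By convexity,
$N(su)\le N(u)$ for $s\in[0,1]$. Integrating in $s$ gives (ii).

For (iii), extend $u$ periodically. Then
\[
D^2z(0)[u,w]=\int_0^1\!\!\int_0^1
\tr\big[(w(t)\cdot T)\,\rho^\tau\,(u(t-\tau)\cdot T)\,\rho^{1-\tau}\big]d\tau\,dt .
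\]
Work in an eigenbasis of $\rho$, with eigenvalues $\rho_i$, and let
$E=\log(\rho_i/\rho_j)$. The operator $\Gamma$ multiplies the $(i,j)$ entry of
the $k$th Fourier coefficient of $u\cdot T$ by
\[
\lambda=\frac{\int_0^1\rho_i^\tau\rho_j^{1-\tau}e^{-2\pi\mathrm{i}k\tau}d\tau}
{\int_0^1\rho_i^\tau\rho_j^{1-\tau}d\tau}=\frac{E}{E-2\pi\mathrm{i}k},
\]
with $\lambda=1$ if $E=k=0$. Distinct entries are orthogonal for \eqref{bog},
and $\re\lambda=|\lambda|^2$.
\end{proof}

\subsection{Domination}

Put $\delta=c_0/4$, and let $\operatorname{conv}$ denote the convex envelope on
$\cM_\La$. For real $f=(f_x)_{x\in\La}$ define
\[
\Psi_\La=\operatorname{conv}\big(\Phi_\La-2\delta|\cdot|^2\big)+\delta|\cdot|^2,
\qquad
P_\La(f)=\max_{m\in\cM_\La}\big((f,m)-\Psi_\La(m)\big).
\]
The maximiser is unique, and we denote it by $\mu_\La(f)$. When $x\in\La$ is
fixed we write $\La'=\La\setminus\{x\}$, and we use the same letter for a family
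and for its restriction to $\La'$.

\begin{lemma}\label{env}
\begin{itemize}
\item[(i)] We have $P_\La(0)=0$, $\mu_\La(0)=0$, $\nabla P_\La=\mu_\La$, and
\[
P_\La(f+f')\le P_\La(f)+(f',\mu_\La(f))+|f'|^2/4\delta .
\]
\item[(ii)] For $x\in\La$, $m\in\cM_x$ and $\mu=\mu_{\La'}(f)$,
\[
P_\La(f)\ge P_{\La'}(f)+\big(f_x+(K\mu)_x\big)\cdot m-I_x(m)+\delta|m|^2 .
\]
\item[(iii)] There are constants $r_0,C_0>0$ such that, if $\mu=\mu_\La(f)$ and
$\max_y|\mu_y|\le r_0$, then for all $x\in\La$,
\[
f_x=\nabla I_x(\mu_x)-2\delta\mu_x-(K\mu)_x,\qquad |f_x|\le C_0\max_y|\mu_y| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{hyp}, $\Psi_\La\ge\delta|\cdot|^2$ and $\Psi_\La(0)=0$. Also
$\Psi_\La-\delta|\cdot|^2$ is convex. So (i) consists of standard properties of
the Legendre transform of a strongly convex function.

For (ii), write $\mu=\sum_i\alpha_i\mu^i$, a convex combination that realises
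$\operatorname{conv}(\Phi_{\La'}-2\delta|\cdot|^2)$ at $\mu$. Then
$(\mu,m)=\sum_i\alpha_i(\mu^i,m)$. The coupling of $x$ to $\La'$ is linear in
$\mu^i$, so
\[
\Psi_\La(\mu,m)\le\Psi_{\La'}(\mu)+I_x(m)-\delta|m|^2-m\cdot(K\mu)_x .
\]
Use $(\mu,m)$ as a trial point in the definition of $P_\La(f)$.

For (iii), let $s=1-c_0/6$. If $r_0$ is small enough, then $\mu$ is an interior
point of $\cM_\La$, and $\rho_x=s\sigma_{\mu_x}+(1-s)\tau_x$ for some density
matrices $\tau_x$. Let $m\in\cM_\La$ and $d=m-\mu$. The density matrix
$s\sigma_{m_x}+(1-s)\tau_x$ has coordinates $sd_x$. Joint convexity of the
relative entropy thus gives $I_x(sd_x)\le\Ent(\sigma_{m_x}|\sigma_{\mu_x})$.
Hence
\begin{align*}
\Phi_\La(m)-\Phi_\La(\mu)-(\nabla\Phi_\La(\mu),d)
&=\sum_x\Ent(\sigma_{m_x}|\sigma_{\mu_x})-\tfrac12(d,Kd)\\
&\ge\Phi_\La(sd)-(1-s)|d|^2\ \ge\ 2\delta|d|^2 .
\end{align*}
So $\Phi_\La-2\delta|\cdot|^2$ lies above its tangent plane at $\mu$. Its convex
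envelope is squeezed between the two, and is therefore differentiable at $\mu$
with the same gradient. It follows that
$f=\nabla\Psi_\La(\mu)=\nabla\Phi_\La(\mu)-2\delta\mu$. The bound follows from
$\nabla I_x(\mu_x)=\mu_x+O(|\mu_x|^2)$.
\end{proof}

For $w\in\C^n$ let $g(w)=\sqrt{1+|w|^2}-1$ and $g'(w)=\bar w/\sqrt{1+|w|^2}$.
Then $g(w+w')\le g(w)+\re w'\cdot g'(w)+\frac12|w'|^2$, and
\begin{equation}\label{g}
|g'(w)|\le1\wedge|w|,\qquad |g'(w)|^2\le2g(w),\qquad |w|\le g(w)+\sqrt{2g(w)} .
\end{equation}
Fix $\gamma=\min\{\delta/4,\,r_0/2,\,1/(2C_0)\}$. The dominating function is
\begin{equation}\label{Q}
Q_\La(\psi)=\int_0^1\Big[P_\La(\re\psi(t))
+\sum_{x\in\La}\big(\gamma g(\psi_x(t))+\eta|\psi_x(t)|\big)\Big]dt .
\end{equation}
The term with $\gamma$ will absorb the errors caused by large sources, and the
term with $\eta$ those caused by small ones. By Lemma \ref{env}(i), with
$\mu(t)=\mu_\La(\re\psi(t))$,
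\begin{align}
|Q_\La(\psi+\xi)-Q_\La(\psi)|&\le C_1\|\xi\|_1,\label{lip}\\
Q_\La(\psi+\xi)-Q_\La(\psi)&\le\re\int\big(\xi,\mu+\gamma g'(\psi)\big)
+\eta\|\xi\|_1+C\|\xi\|_2^2 .\label{smooth}
\end{align}

Next we bound correlation functions. For $t_1\le\dots\le t_j$, let
$Z_\La(\psi;A_1,\dots,A_j)$ be the trace that defines $Z_\La(\psi)$, with the
operator $A_i$ inserted at time $t_i$.

\begin{lemma}\label{ins}
There is a constant $L\ge1$ such that, if
$|Z_\La(\psi+\xi)|\le Me^{C_1\|\xi\|_1}$ for all $\xi$, then for $A_i$ supported
in $X_i\subseteq\La$,
\[
|Z_\La(\psi;A_1,\dots,A_j)|\le M\prod_iL^{|X_i|}\|A_i\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $A_i=T_{x_i,a_i}$ and that the times are distinct. Let
$\xi^i$ be a source of unit mass in the component $(x_i,a_i)$, supported near
$t_i$. Cauchy's estimate on the unit polydisc bounds
$\partial_{\zeta_1}\cdots\partial_{\zeta_j}Z_\La(\psi+\sum_i\zeta_i\xi^i)$ at
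$\zeta=0$ by $Me^{C_1j}$. Now shrink the supports. By continuity the bound
extends to coinciding times. A general $A_i$ is a combination of $q^{2|X_i|}$
products of the matrices $1$ and $T_{x,a}$, with coefficients at most
$C^{|X_i|}\|A_i\|$.
\end{proof}

This fixes the constant $L$ in the definition of $\|W\|$.

\subsection{Expansion in the links at one site}

Fix $x\in\La$ and a source $\psi$ on $\La'$. Suppose that $M$ satisfies
\begin{equation}\label{M}
|Z_{\La'}(\psi+\xi)|\le M\exp\big(Q_{\La'}(\psi+\xi)-Q_{\La'}(\psi)\big)
\quad\text{for all }\xi .
\end{equation}
With $\mu(t)=\mu_{\La'}(\re\psi(t))$, define the \emph{cavity field}
\begin{equation}\label{phi}
\varphi(t)=\sum_{y\in\La'}K_{xy}\big(\mu_y(t)+\gamma g'(\psi_y(t))\big).
\end{equation}
It is bounded by a constant. For $s:[0,1]\to\C^n$ let $\xi^s$ be the source on
$\La'$ given by $\xi^s_y=K_{yx}s$, and put
\[
F(s)=e^{-\int\varphi\cdot s}\,Z_{\La'}(\psi+\xi^s),\qquad
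Y(u,s)=e^{-\int\varphi\cdot s}\,Z_\La(\psi+\xi^s,\,u-\varphi).
\]
Here $u-\varphi$ is the source at $x$. Below, $z$ and $N$ refer to the site $x$.

\begin{lemma}\label{link}
If $\|s\|_\infty\le1$ then $\|\nabla F(s)\|_1\le C\eta M$, and for all $u$,
\[
Y(u,s)=F(s)z(u)+Dz(u)[\nabla F(s)]+R(u,s),\qquad |R(u,s)|\le C_*\eta^2MN(u),
\]
for some constant $C_*$.
\end{lemma}

\begin{proof}
We have $\|\xi^s\|_1\le\|s\|_1$ and $\|\xi^s\|_2^2\le\eta^4\|s\|_2^2$. The field
$\varphi$ was chosen to cancel the linear term in \eqref{smooth}. So \eqref{M}
gives, for $\|s\|_\infty\le1$ and bounded $w$,
\begin{equation}\label{slow}
|F(s+w)|\le CM\exp\big(\eta\|w\|_1+C\eta^4\|w\|_2^2\big).
\end{equation}
Cauchy's estimate on a circle of radius $1/\eta$ now gives
$|DF(s)[w]|\le C\eta M\|w\|_\infty$, which is the first claim.

Let $\cB_a=\sum_{y\in\La'}(K_{xy}T_y)_a$. The generator in $Y(u,s)$ is the sum
of $\log\rho_x+u\cdot T_x$, of an operator on $\La'$, and of
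\[
\sum_aT_{x,a}\big(\cB_a-\varphi_a(t)\big)+\sum_{x\in X\subseteq\La}W_X .
\]
We expand in these last terms by the Dyson series, and we call a factor
$T_{x,a}(\cB_a-\varphi_a(t))$ a \emph{link}. Expand each $W_X$ in the basis
$(1,T_x)$ at $x$. Every term is then a trace at $x$ times a correlation function
on $\La'$.

By Lemma \ref{site}(i), a trace at $x$ with $j$ insertions is at most
$C^jN(u)$. By \eqref{M} and \eqref{lip}, Lemma \ref{ins} applies on $\La'$ at
the source $\psi+\xi^s$, with $CM$ in place of $M$. There, a link costs a factor
$C$, and the sum of the $W_X$ costs a factor $C\eta^2$. The terms that contain
some $W_X$ therefore contribute at most
$\sum_{j\ge1}jC^j\eta^2MN(u)/j!\le C\eta^2MN(u)$.

The terms made of $j$ links sum to
\begin{equation}\label{dyson}
\sum_{a_1,\dots,a_j}\int_{t_1<\dots<t_j}z^a(t)F^a(t)\,dt,
\end{equation}
where
$z^a(t)=\tr\big[U(1,t_j)T_{x,a_j}\cdots U(t_2,t_1)T_{x,a_1}U(t_1,0)\big]$, and
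$F^a(t)$ is the kernel of $D^jF(s)$. For $j=0$ and $j=1$ these are the first two
terms in the lemma.

Let $j\ge2$, and divide $[0,1]$ into $\ell=\lceil\eta^{-2}\rceil$ equal cells.
The set where two of the times share a cell has volume at most
$j^2/(\ell\,j!)$. Since $|F^a|\le C^jM$, it contributes at most
$j^2C^j\eta^2MN(u)/j!$ to \eqref{dyson}.

Now let the times lie in given distinct cells $\Delta_1<\dots<\Delta_j$. Split
the propagators in $z^a(t)$ at the endpoints of these cells, and write the trace
in terms of matrix entries. By Lemma \ref{site}(i), $z^a(t)$ equals $C^jN(u)$
times a sum of at most $C^j$ products $\prod_iw_i(t_i)$, where $|w_i|\le1$ and
$w_i$ is supported in $\Delta_i$. For each product, with $e_a$ the unit vectors
of $\C^n$,
\[
\int F^a(t)\prod_iw_i(t_i)\,dt
=\partial_{\zeta_1}\cdots\partial_{\zeta_j}
F\Big(s+\sum_i\zeta_iw_ie_{a_i}\Big)\Big|_{\zeta=0}.
\]
When all $|\zeta_i|=\ell/\eta$, the function $w=\sum_i\zeta_iw_ie_{a_i}$ has
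$\|w\|_1\le j/\eta$ and $\|w\|_2^2\le j\ell/\eta^2\le2j/\eta^4$. By \eqref{slow}
and Cauchy's estimate, the derivative is at most $M(C\eta/\ell)^j$. There are at
most $\ell^j/j!$ choices of cells, so this part of \eqref{dyson} is at most
$(C\eta)^jMN(u)/j!$. Summing over $j\ge2$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

Let $\theta=3C_*\eta^2$. For $\La\subseteq V$ and a source $\psi$ on $\La$ put
\[
\cV(\La,\psi)=|Z_\La(\psi)|\exp\big(-Q_\La(\psi)-\theta|V\setminus\La|\big),
\qquad \Xi=\sup_{\La,\psi}\cV(\La,\psi).
\]
We will show that, if $\eta$ is small enough,
\begin{equation}\label{goal}
\Xi=|Z_V(0)| .
\end{equation}

We have $\Xi>0$ because $Z_\varnothing=1$. The largest eigenvalue of
$f\cdot T_x$ is $\max_{m\in\cM_x}f\cdot m$, and $\Psi_\La$ is bounded. Hence
$|Z_\La(\psi)|\le C_V\exp\int P_\La(\re\psi)$, where $C_V$ may depend on the
system. So $\cV(\La,\psi)\le C_Ve^{-\eta\|\psi\|_1}$. In particular $\Xi$ is
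finite, and $\cV$ attains its maximum over pairs $(\La,\psi)$ in which $\psi$ is
constant on the dyadic intervals of length $2^{-k}$.

As $k\to\infty$ this maximum tends to $\Xi$, by continuity in $L^1$. Fix any $k$
for which it is at least $e^{-\eta^2}\Xi$, and let $(\La,\psi)$ be a maximiser.
For \eqref{goal} it suffices to prove that $\psi=0$ and $\La=V$.

Write $Z=Z_\La(\psi)\neq0$. For each $x\in\La$, condition \eqref{M} holds with
\begin{equation}\label{Mval}
M=\Xi\,e^{\theta|V\setminus\La'|+Q_{\La'}(\psi)}
\le e^{\theta+\eta^2}|Z|\,e^{Q_{\La'}(\psi)-Q_\La(\psi)}\le2|Z| .
\end{equation}
The last step uses Lemma \ref{env}(ii) with $m=0$. We let $u=\psi_x+\varphi$, so
that $Z=Y(u,0)$.

\smallskip\noindent
\emph{Step 1: the fields are small.} We claim that
\begin{equation}\label{small}
\|u\|_1\le C\eta\quad\text{for every }x\in\La .
\end{equation}
Since $|F(0)|\le M$, Lemmas \ref{site} and \ref{link} give
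$|Z|\le MN(u)(1+C\eta\|u\|_1+C\eta^2)$. With \eqref{Mval} this yields
\begin{equation}\label{up}
Q_\La(\psi)-Q_{\La'}(\psi)\le\log N(u)+C\eta\|u\|_1+C\eta^2 .
\end{equation}

For a bound in the other direction, let $b_y=\int g(\psi_y)$ and
$b=\max_{y\in\La}b_y$. Put $\kappa=\sum_{y\in\La'}K_{xy}g'(\psi_y)$, so that
$\|\kappa\|_2^2\le2b$ by \eqref{g}. Let $\hat m(t)=\nabla p_x(\re u(t))$, which
is the maximiser in the definition of $p_x(\re u(t))$. By Lemma \ref{env}(ii)
and \eqref{phi}, at each time
\begin{align*}
P_\La(\re\psi)-P_{\La'}(\re\psi)
&\ge p_x(\re u)-\gamma\re\kappa\cdot\hat m+\delta|\hat m|^2\\
&\ge p_x(\re u)+\tfrac\delta2|\hat m|^2-\tfrac{\gamma^2}{2\delta}|\kappa|^2 .
\end{align*}
Integrate, and use $\gamma\le\delta/4$ and \eqref{up}. This gives
\begin{equation}\label{gain}
\tfrac\delta2\|\hat m\|_2^2+\gamma b_x-\tfrac\gamma4b\le C\eta\|u\|_1+C\eta^2 .
\end{equation}

The function $p_x$ is convex, and uniformly convex on the unit ball, so
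$|\hat m|\ge(1\wedge|\re u|)/C$. As $\varphi$ is bounded, it follows that
$|\re u|\le C|\hat m|+|\psi_x|$. Also $|\im u|\le|\psi_x|+|\kappa|$. By
\eqref{g},
\begin{equation}\label{unorm}
\|u\|_1\le C\big(\|\hat m\|_2+\sqrt b+b\big).
\end{equation}
For small $\eta$, \eqref{gain} and \eqref{unorm} imply
$\frac\delta4\|\hat m\|_2^2+\gamma b_x\le\frac\gamma2b+C\eta^2$. Choosing $x$
with $b_x=b$ shows that $b\le C\eta^2$. Then $\|\hat m\|_2\le C\eta$ for every
$x$, and \eqref{small} follows from \eqref{unorm}.

\smallskip\noindent
\emph{Step 2: an equation for the one-point functions.} Let
$m_x=\nabla_{\psi_x}Z_\La(\psi)/Z$. From the definition of $Y$,
\[
\nabla_uY(u,0)=Zm_x,\qquad \nabla_sY(u,0)=Z\big((Km)_x-\varphi\big).
\]
By \eqref{small} and Lemma \ref{link}, $Y(u,s)=F(s)+O(\eta^2M)$ for
$\|s\|_\infty\le1$. Setting $s=0$, and then applying Cauchy's estimate in $s$,
we get
\begin{equation}\label{cav}
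F(0)=Z+O(\eta^2M),\qquad
\big\|\nabla F(0)-Z\big((Km)_x-\varphi\big)\big\|_1\le C\eta^2M .
\end{equation}

Next, differentiate the identity of Lemma \ref{link} in $u$, at $s=0$. The
remainder is entire in $u$, and is $O(\eta^2M)$ on the $L^1$-ball of radius $1$
around $u$. So its gradient is $O(\eta^2M)$ in $L^\infty$. Taylor expansion of
$z$ at $0$ then gives
\[
Zm_x=F(0)\,\Gamma_xu+\Gamma_x\nabla F(0)+O(\eta^2M)\quad\text{in }L^\infty .
\]
With \eqref{Mval} and \eqref{cav} we conclude that, uniformly in $x$ and $t$,
\begin{equation}\label{lin}
m_x=O(\eta),\qquad m_x=\Gamma_x\big(\psi_x+(Km)_x\big)+O(\eta^2).
\end{equation}

Let $\Gamma=\bigoplus_x\Gamma_x$. In the norm $\max_x\|\cdot\|_2$, the operator
$\Gamma K$ has norm at most $1-c_0$. So the equation $a=\Gamma(\psi+Ka)$ has a
unique solution, and $\max_x\|m_x-a_x\|_2\le C\eta^2$. Using \eqref{lin} once
more, and the fact that $\Gamma_x$ maps $L^1$ to $L^\infty$, we obtain
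$m_x=a_x+O(\eta^2)$ uniformly in $x$ and $t$.

By Lemma \ref{site}(iii), $\re\langle a,\psi+Ka\rangle=\|a\|_2^2$. Writing
$a'=\re a$, this gives
\[
\re\langle a,\psi\rangle=\langle a,(1-K)a\rangle\ge\langle a',(1-K)a'\rangle .
\]
Also $\re\int(\psi,a)=2\langle a',\re\psi\rangle-\re\langle a,\psi\rangle$.
Bounding the resulting quadratic function of $a'$ by its maximum, we arrive at
\begin{equation}\label{true}
\re\int(\psi,m)\le\int\big(\re\psi,(1-K)^{-1}\re\psi\big)+C\eta^2\|\psi\|_1 .
\end{equation}

\smallskip\noindent
\emph{Step 3: the source vanishes.} Fix one of the dyadic intervals. Let
$\bar m_x$ be the average of $m_x$ over it, and let $\mu=\mu_\La(\re\psi)$
there. In $\log\cV$, only the terms $\eta|\psi_x|$ can fail to be
differentiable. Maximality therefore gives
\begin{equation}\label{first}
\bar m_x=\mu_x+\gamma g'(\psi_x)+\eta\chi_x,\qquad\text{with }
|\chi_x|\le1,\quad\psi_x\cdot\chi_x=|\psi_x| .
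\end{equation}
By \eqref{lin}, $\mu_x+\gamma g'(\psi_x)=O(\eta)$ for all $x$. In particular
$\max_x|\mu_x|\le\gamma+C\eta\le r_0$, so Lemma \ref{env}(iii) applies.

That lemma shows first that $\re\psi_x$ is bounded by a constant. Since $\mu_x$
is real, $\im g'(\psi_x)=O(\eta)$, and it follows that $\im\psi_x=O(\eta)$.
Using the lemma again,
\[
\max_x|\psi_x|\le C_0\max_x|\mu_x|+C\eta\le C_0\gamma\max_x|\psi_x|+C\eta .
\]
As $C_0\gamma\le\frac12$, both $\psi_x$ and $\mu_x$ are $O(\eta)$.

The identity in Lemma \ref{env}(iii) now reads
$\re\psi=(1-2\delta-K)\mu+O(\eta^2)$ in the maximum norm. By \eqref{hyp}, the
matrix $1-2\delta-K$ has a bounded inverse in that norm. Take the product of
\eqref{first} with $\psi_x$, sum over $x$, and integrate over time. Since
$\psi_x\cdot g'(\psi_x)\ge0$, we get
\begin{equation}\label{envl}
\re\int(\psi,m)\ge\int\big(\re\psi,(1-2\delta-K)^{-1}\re\psi\big)
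+(\eta-C\eta^2)\|\psi\|_1 .
\end{equation}
We have $(1-2\delta-K)^{-1}\ge(1-K)^{-1}$. So \eqref{true} and \eqref{envl} give
$\eta\|\psi\|_1\le C\eta^2\|\psi\|_1$, and hence $\psi=0$ for small $\eta$.

\smallskip\noindent
\emph{Step 4: no site is missing.} Suppose that $x\in V\setminus\La$. Apply
Lemma \ref{link} to $\La\cup\{x\}$, with $\psi=0$ and $u=s=0$. Then
$\varphi=0$, and \eqref{M} holds with
$M=\Xi e^{\theta|V\setminus\La|}\le2|Z_\La(0)|$. We obtain
\[
\cV(\La\cup\{x\},0)\ge e^\theta(1-2C_*\eta^2)\,\cV(\La,0)>\cV(\La,0).
\]
This contradicts maximality, so $\La=V$ and \eqref{goal} is proved.

\smallskip
By \eqref{goal}, $Z_V(0)\ne0$ and
\[
|Z_V(\xi)|\le|Z_V(0)|\,e^{Q_V(\xi)}\quad\text{for all }\xi .
\]
The bound on $\tr Ae^{G_V}$ now follows from \eqref{lip} and Lemma \ref{ins}.
For the source equal to the constant $\zeta e_a$ at $x$ and to zero elsewhere,
$Q_V=\eta|\zeta|+O(|\zeta|^2)$. Letting $\zeta\to0$ along all directions gives
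$|\tr T_{x,a}e^{G_V}|\le\eta|Z_V(0)|$.

Finally, \eqref{goal} also holds with any subset $\La'$ in the role of $V$. So
\eqref{M} holds with $\psi=0$ and $M=|Z_{\La'}(0)|$, and Lemma \ref{link} gives
$|Z_\La(0)/Z_{\La'}(0)-1|\le C_*\eta^2$. Adding the sites one at a time yields
the bound on $\log|Z_V(0)|$. \qed

\end{document}
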